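\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{subsection}

\newcommand{\af}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\gm}{\gamma}
\newcommand{\sm}{\sigma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\GL}{\mathcal{GL}}
\newcommand{\va}{\mathbf{1}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ind}{Ind}
\DeclareMathOperator{\res}{Res}

\begin{document}

\title{Cuspidal Representations of Quiver Hecke Algebras via Lie Elements}
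\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hill, Melvin and Mondragon proved, one Dynkin type at a time, that quiver Hecke algebras of finite type have cuspidal representations whose characters are dual canonical basis elements. We give a short proof that is uniform in the type, the ground field and the ordering of the simple roots. A Lie element defines an additive function on modules which vanishes on all induced modules. Among the simple modules on which it does not vanish, an extremal one is cuspidal.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
The quiver Hecke algebras of Khovanov and Lauda \cite{khl1,khl2} and Rouquier \cite{rq} categorify the positive half of a quantum group. In finite type, their simple modules are governed by the combinatorics of Lyndon words developed in \cite{lr,lec}. Kleshchev and Ram \cite{klram} obtained every simple module as the head of a module induced from \emph{cuspidal} ones, provided that there is a cuspidal module for each positive root.

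Hill, Melvin and Mondragon \cite[Theorem 4.1.1]{hmm} proved that these modules exist in all finite types, for a particular ordering of the simple roots, and that the character of each is the dual canonical basis element $b_l^*$ attached to a good Lyndon word $l$. Their proof lists the words, computes the root vectors and builds the modules type by type.

\subsection{}
Uniform proofs have since been found, as parts of larger theories. McNamara \cite[Theorem 3.1]{mcn} treats every convex order by an induction on height which proves, at the same time, the irreducibility of induction powers and the classification of all simple modules. The cuspidal module is the one left over when the others have been counted. Its character is then found using minimal pairs and the Levendorskii--Soibelman formula, with geometry and folding to fix a sign. See also \cite{bkm,kl}. Tingley and Webster \cite[\S2]{tw} first classify the simple modules by sequences of semicuspidal ones, and then count. Other constructions use geometric reflection functors, for simply laced types in characteristic zero \cite{kato}, or determinantial modules coming from cyclotomic quotients \cite{kkop}.

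\subsection{}
In this paper we prove the theorem of \cite{hmm} directly, for every ordering and every field; see Theorem \ref{T:Main}. The proof concerns a single positive root $\bt$. There is no induction on height, no classification or count of simple modules, and no computation with root vectors. Of the representation theory of quiver Hecke algebras we use only the basis theorem and the Khovanov--Lauda categorification theorem.

The argument runs as follows. A linear function $\theta$ with $\theta(\bt)=0$ turns each word into a path from $0$ to $0$, and we call the highest point reached by the words of a module its \emph{peak}. If a simple module has positive peak, then cutting it at the peak and inducing back produces the same module together with composition factors of smaller peak. On the other hand, a root vector of the Lie algebra, written as an iterated bracket, gives a nonzero additive function $\chi$ on modules which kills every induced module. So a simple module of least peak among those with $\chi\neq0$ has peak zero. Such a module is cuspidal.

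Several of the ingredients are borrowed. Viewing words as paths and cutting at an extreme point is the Harder--Narasimhan method, which was brought to these algebras in \cite[\S2]{tw}. Lemma \ref{L:Cut} is a module version of the reduction step in \cite[\S2.2]{bau}, where the method is credited to Schiffmann. The orthogonality of Lie elements to shuffles is due to Ree \cite{ree}. The normalization of the character in \S\ref{SS:Proof} follows the pattern of \cite[Lemma 6.4]{klram} and \cite{mcn}, with an extremal word as in \cite{kl} to fix the sign. What we have not found in the literature is the use of $\chi$ to produce the module. It is this step that replaces the induction, the classification and the count.

\subsection{}
Sections \ref{S:QG} and \ref{S:QHA} fix notation and state the standard results that we quote. The theorem is stated and proved in Section \ref{S:Cusp}.

\section{Quantum Groups}\label{S:QG}

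\subsection{Root Data}
Let $\g$ be a finite dimensional complex simple Lie algebra with Dynkin diagram $\Gamma$, Cartan matrix $(a_{ij})_{i,j\in I}$, simple roots $\af_i$ and positive roots $\Delta^+$. Let $\cQ$ be the root lattice and $\cQ^+=\sum_i\Z_{\geq0}\af_i$. The invariant form is normalized so that short roots have square length $2$. Let $\n\subset\g$ be the sum of the positive root spaces.

Set $\A=\Z[q,q^{-1}]$. Let $\U_q$ be the quantized enveloping algebra of $\n$ over $\Q(q)$, with generators $e_i$, and let $\U_\A$ be the $\A$-subalgebra generated by the divided powers $e_i^n/[n]_i!$. Here $[n]_i!$ is the symmetric quantum factorial in $q^{(\af_i,\af_i)/2}$. Both algebras are $\cQ^+$-graded. The canonical basis $\mathbf B$ is a homogeneous $\A$-basis of $\U_\A$. Setting $q=1$ gives a ring homomorphism $\U_\A\to U(\n)$ which sends the $e_i$ to Chevalley generators. See \cite[\S14.4, \S33.1]{lu}.

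\subsection{Good Words and Lyndon Words}
For a word $w=[i_1,\ldots,i_d]$ in the alphabet $I$, put $e_w=e_{i_1}\cdots e_{i_d}$, and call $|w|=\af_{i_1}+\cdots+\af_{i_d}$ the \emph{content} of $w$. If $w=uv$, then $u$ is a \emph{left factor} and $v$ is a \emph{right factor} of $w$; either may be empty.

We identify a linear form $f$ on $\U_{q,\nu}$ with the sum $\sum_{|w|=\nu}f(e_w)\,w$. These sums form a $\Q(q)$-vector space $\W_\nu$, the component of content $\nu$ of the image of $\U_q$ in the quantum shuffle algebra. The forms with $f(\U_{\A,\nu})\subset\A$ make up a lattice $\W^*_{\A,\nu}$.

Fix any total order on $I$. As in \cite{hmm}, words are compared lexicographically from the right, and a word is smaller than each of its proper right factors. For $0\ne f\in\W_\nu$, let $\min(f)$ be the smallest word occurring in $f$. Words of the form $\min(f)$ are called \emph{good}. A nonempty word is \emph{Lyndon} if it is larger than its nonempty proper left factors. Write $\GL$ for the set of good Lyndon words.

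\begin{thm}[Lalonde--Ram, Rosso, Leclerc]\label{T:Words}\
\begin{enumerate}
\item Every good word is a product $l_1\cdots l_k$ of good Lyndon words $l_1\geq\cdots\geq l_k$.
\item The map $l\mapsto|l|$ is a bijection $\GL\to\Delta^+$.
\item Let $\bt_1<\cdots<\bt_n$ be the resulting order on $\Delta^+$. There is a reduced expression $s_{\af_{i_1}}\cdots s_{\af_{i_n}}$ of the longest element of the Weyl group such that $\bt_k=s_{\af_{i_1}}\cdots s_{\af_{i_{k-1}}}(\af_{i_k})$ for all $k$.
\end{enumerate}
\end{thm}

Parts (1) and (2) are \cite[Propositions 17, 18]{lec}. Part (3) combines the convexity of the order (\cite[Proposition 26]{lec}, with a detailed proof in \cite[Proposition 2.34]{nt}) with the description of convex orders in \cite{papi}. Leclerc reads words from the left and takes largest words. To pass to his conventions, reverse every word and every inequality, including those in $I$. Reversal of words preserves $\W_\nu$, the lattice $\W^*_{\A,\nu}$ and the basis $\mathbf B^*$ below, because the anti-automorphism of $\U_q$ fixing the $e_i$ preserves $\mathbf B$.

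\subsection{The Dual Canonical Basis}
The basis $\mathbf B^*$ dual to $\mathbf B$ gives an $\A$-basis of each $\W^*_{\A,\nu}$. Let $\partial_i$ be the linear map which deletes the last letter of a word if that letter is $i$, and kills all other words.

\begin{thm}\label{T:Canonical}\
\begin{enumerate}
\item \cite[Theorem 40]{lec} For each good word $g$ there is a unique $b_g^*\in\mathbf B^*$ with $\min(b_g^*)=g$.
\item \cite[Theorems 14.3.2, 14.4.3]{lu} If $b^*\in\mathbf B^*$ and $n$ is maximal with $\partial_i^nb^*\neq0$, then $\partial_i^nb^*/[n]_i!\in\mathbf B^*$.
\end{enumerate}
\end{thm}

Applying (2) repeatedly until the empty word is reached, we see that every element of $\mathbf B^*$ has a coefficient which is a product of quantum factorials. This will be used only to determine a sign.

\section{Quiver Hecke Algebras}\label{S:QHA}

\subsection{Generators and Relations}
Fix a field $\bbF$ and an orientation of $\Gamma$. Put $Q_{ii}=0$. For $i\neq j$, put $Q_{ij}=1$ if $a_{ij}=0$, and $Q_{ij}(u,v)=Q_{ji}(v,u)=u^{-a_{ij}}-v^{-a_{ji}}$ if $i\to j$. Let $\nu\in\cQ^+$ have height $d$. The symmetric group $S_d$, with simple transpositions $s_r$, acts on words of content $\nu$ by place permutation.

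The quiver Hecke algebra $H(\nu)$ is generated over $\bbF$ by orthogonal idempotents $e(w)$, $|w|=\nu$, with sum $1$, and by $y_1,\ldots,y_d,\phi_1,\ldots,\phi_{d-1}$. The $y_r$ commute with each other and with the $e(w)$. With the signs of \cite[\S3.2]{klram}, the other relations are, for $w=[i_1,\ldots,i_d]$,
\begin{gather*}
\phi_re(w)=e(s_rw)\phi_r,\qquad \phi_ry_t=y_t\phi_r\ \ (t\neq r,r+1),\qquad \phi_r\phi_t=\phi_t\phi_r\ \ (|r-t|>1),\\
(\phi_ry_{r+1}-y_r\phi_r)e(w)=(y_{r+1}\phi_r-\phi_ry_r)e(w)=\delta_{i_r,i_{r+1}}e(w),\\
\phi_r^2e(w)=Q_{i_r,i_{r+1}}(y_r,y_{r+1})e(w),\\
(\phi_{r+1}\phi_r\phi_{r+1}-\phi_r\phi_{r+1}\phi_r)e(w)=\delta_{i_r,i_{r+2}}\frac{Q_{i_r,i_{r+1}}(y_{r+2},y_{r+1})-Q_{i_r,i_{r+1}}(y_r,y_{r+1})}{y_{r+2}-y_r}\,e(w).
\end{gather*}
The elements $e(w)$, $y_re(w)$ and $\phi_re(w)$ have degrees $0$, $(\af_{i_r},\af_{i_r})$ and $-(\af_{i_r},\af_{i_{r+1}})$. For $\sm\in S_d$, let $\phi_\sm$ be the product of the $\phi_r$ along a fixed reduced expression of $\sm$.

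\subsection{Modules and Graded Characters}
All modules are graded and finite dimensional. Put $M_w=e(w)M$, and call $w$ a \emph{weight} of $M$ if $M_w\neq0$. The character of $M$ is
\[
\ch M=\sum_w(\dim_qM_w)\,w.
\]
It is additive on short exact sequences, and a grading shift multiplies it by a power of $q$.

\begin{thm}[Khovanov--Lauda]\label{T:KL}
The characters of the simple $H(\nu)$-modules, taken up to isomorphism and grading shift, form an $\A$-basis of $\W^*_{\A,\nu}$.
\end{thm}

This is the categorification theorem \cite[Theorem 1.1]{khl1}, \cite[Theorem 8]{khl2}, in the dual form given in \cite[Theorem 4.4]{klram}. In particular, the lowest weight of a simple module is a good word.

\subsection{Induction and Restriction}
Let $\nu,\nu'\in\cQ^+$ have heights $a$ and $d-a$. Concatenation embeds $H(\nu,\nu')=H(\nu)\otimes H(\nu')$ in $H(\nu+\nu')$ and sends its identity to $1_{\nu,\nu'}=\sum e(uv)$, summed over $|u|=\nu$ and $|v|=\nu'$. Set
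\[
\res_{\nu,\nu'}M=1_{\nu,\nu'}M,\qquad \ind_{\nu,\nu'}N=H(\nu+\nu')1_{\nu,\nu'}\otimes_{H(\nu,\nu')}N.
\]
Let $D$ be the set of $\sm\in S_d$ which are increasing on $\{1,\ldots,a\}$ and on $\{a+1,\ldots,d\}$. The words $\sm(uv)$, $\sm\in D$, are the shuffles of $u$ and $v$. By the basis theorem, the elements $\phi_\sm1_{\nu,\nu'}$, $\sm\in D$, form a basis of $H(\nu+\nu')1_{\nu,\nu'}$ as a right $H(\nu,\nu')$-module; see \cite[Theorem 2.5, Proposition 2.16]{khl1} and \cite[Theorem 3.7]{rq}. Hence
\begin{equation}\label{E:Shuffle}
\ind_{\nu,\nu'}N=\bigoplus_{\sm\in D}\ \bigoplus_{|u|=\nu,\,|v|=\nu'}\phi_\sm\otimes N_{uv}.
\end{equation}
The summand $\phi_\sm\otimes N_{uv}$ has dimension $\dim N_{uv}$ and lies in the weight space of $\sm(uv)$.

\section{Cuspidal Representations}\label{S:Cusp}

\subsection{The Main Theorem}
A simple module is \emph{cuspidal} if its lowest weight is a good Lyndon word.

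\begin{thm}\label{T:Main}
Let $\Gamma$ be of finite type, let $\bbF$ be any field, and give $I$ any total order. For every $l\in\GL$ there is a cuspidal $H(|l|)$-module $\va_l$ with lowest weight $l$, and
\[
\ch\va_l=b_l^*.
\]
Up to isomorphism and grading shift, it is the only simple module with lowest weight $l$.
\end{thm}

For the rest of the paper we fix $l\in\GL$ and put $\bt=|l|$.

\subsection{Peaks}
Write $\bt=\bt_k=\omega(\af_{i_k})$ as in Theorem \ref{T:Words}(3), where $\omega=s_{\af_{i_1}}\cdots s_{\af_{i_{k-1}}}$. The positive roots made negative by $\omega^{-1}$ are exactly $\bt_1,\ldots,\bt_{k-1}$. Define an additive map $\theta:\cQ\to\R$ by setting $\theta(\omega\af_{i_k})=0$ and taking the numbers $\theta(\omega\af_j)$, $j\neq i_k$, to be positive and linearly independent over $\Q$. Writing $\theta(u)$ for $\theta(|u|)$, we have:
\begin{enumerate}
\item[(a)] The kernel of $\theta$ is $\Z\bt$. In particular, $\theta(u)\neq0$ for every nonempty word $u$ shorter than $l$.
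\item[(b)] For $l'\in\GL$, we have $\theta(l')<0$ if $l'<l$, and $\theta(l')>0$ if $l'>l$.
\end{enumerate}
The \emph{peak} of a word $w$ of content $\bt$ is
\[
p(w)=\max\{\theta(u)\mid u\text{ is a left factor of }w\}\geq0.
\]
The peak $p(M)$ of a nonzero $H(\bt)$-module $M$ is the largest peak of a weight of $M$. Only finitely many values occur.

\begin{lem}\label{L:Good}
If $g\neq l$ is a good word of content $\bt$, then $p(g)>0$ and $g<l$.
\end{lem}

\begin{proof}
Write $g=l_1\cdots l_t$ with good Lyndon words $l_1\geq\cdots\geq l_t$. Then $t\geq2$ by Theorem \ref{T:Words}(2). The numbers $\theta(l_j)$ are nonzero and add up to $0$, so both signs occur. By (b), $l_1>l>l_t$. Hence $p(g)\geq\theta(l_1)>0$. Also $g<l_t<l$, since $l_t$ is a proper right factor of $g$.
\end{proof}

\begin{lem}\label{L:Cut}
Let $L$ be a simple $H(\bt)$-module with $p(L)>0$. There is an exact sequence
\[
0\longrightarrow R\longrightarrow\ind_{\nu,\bt-\nu}N\longrightarrow L\longrightarrow0
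\]
in which $\nu$ and $\bt-\nu$ are nonzero, and every weight of $R$ has peak less than $p(L)$.
\end{lem}

\begin{proof}
Put $m=p(L)$. Choose a left factor of a weight of $L$ whose content $\nu$ satisfies $\theta(\nu)=m$. Then $\nu\neq0,\bt$, and $N=\res_{\nu,\bt-\nu}L$ is nonzero. Since $L$ is simple, the homomorphism
\[
\pi:\ind_{\nu,\bt-\nu}N\to L,\qquad h\otimes n\mapsto hn,
\]
is onto. Let $R$ be its kernel.

Let $uv$ be a weight of $L$ with $|u|=\nu$, and let $1\neq\sm\in D$. We claim that $p(\sm(uv))<m$. A left factor $z$ of $\sm(uv)$ is a shuffle of a left factor $u'$ of $u$ and a left factor $v'$ of $v$. Both $u'$ and $uv'$ are left factors of $uv$, so
\[
\theta(u')\leq m,\qquad\theta(v')=\theta(uv')-m\leq0.
\]
Thus $\theta(z)\leq m$. If equality holds, then $\theta(v')=0$ and $\theta(u'')=0$, where $u=u'u''$. By (a), $v'$ and $u''$ are empty. The letters of $u$ then fill the first places of the shuffle, which means that $\sm=1$. This proves the claim.

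By \eqref{E:Shuffle}, every weight space of $\ind_{\nu,\bt-\nu}N$ whose word has peak at least $m$ now lies in $1\otimes N$. As $\pi$ is injective on $1\otimes N$, no such word is a weight of $R$.
\end{proof}

\subsection{A Lie Element}
The Lie algebra $\n$ is generated by its Chevalley generators, so some iterated bracket of them is a nonzero vector in the root space $\n_\bt$. Expand the same bracket of letters in the free ring $\Z\langle I\rangle$ as $x=\sum_{|w|=\bt}x_w\,w$. For an $H(\bt)$-module $M$, define
\[
\chi(M)=\sum_{|w|=\bt}x_w\dim M_w\in\Z.
\]
This function is additive on short exact sequences.

\begin{lem}\label{L:Lie}\
\begin{enumerate}
\item If $\nu$ and $\bt-\nu$ are nonzero, then $\chi(\ind_{\nu,\bt-\nu}N)=0$ for every $N$.
\item There is a simple $H(\bt)$-module $L$ with $\chi(L)\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Give $\Z\langle I\rangle$ the coproduct for which the letters are primitive. If $|u|=\nu$ and $|v|=\bt-\nu$, the coefficient of $u\otimes v$ in the coproduct of $x$ is $\sum_{\sm\in D}x_{\sm(uv)}$. A bracket of primitive elements is primitive, so this coefficient is $0$. By \eqref{E:Shuffle},
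\[
\chi(\ind_{\nu,\bt-\nu}N)=\sum_{u,v}\dim N_{uv}\sum_{\sm\in D}x_{\sm(uv)}=0.
\]

(2) The element $X=\sum_wx_we_w$ of $\U_\A$ has nonzero image in $U(\n)$. So one of its coordinates $b^*(X)$ in the basis $\mathbf B$ is nonzero at $q=1$. By Theorem \ref{T:KL}, $b^*$ is an $\A$-linear combination of characters of simple modules. Hence $(\ch L)(X)=\sum_wx_w\dim_qL_w$ is nonzero at $q=1$ for some simple $L$.
\end{proof}

\subsection{Proof of Theorem \ref{T:Main}}\label{SS:Proof}
\emph{Existence.} Among the simple $H(\bt)$-modules with $\chi\neq0$, choose one, $L$, of least peak. Suppose that $p(L)>0$, and take the exact sequence of Lemma \ref{L:Cut}. Its middle term is killed by $\chi$, so $\chi(R)=-\chi(L)\neq0$. Some composition factor of $R$ therefore has $\chi\neq0$. Its peak is less than $p(L)$, a contradiction.

Thus $p(L)=0$. The lowest weight of $L$ is a good word of peak $0$, so it is $l$ by Lemma \ref{L:Good}.

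\emph{The character.} Let $L$ be any simple module with lowest weight $l$. Since $\min(b_l^*)=l$, there is $c\in\Q(q)^\times$ such that $\ch L-c\,b_l^*$ involves only words larger than $l$. By Lemma \ref{L:Good} none of these words is good, so $\ch L=c\,b_l^*$.

Each of $\ch L$ and $b_l^*$ belongs to an $\A$-basis of $\W^*_{\A,\bt}$. Hence $c$ and $c^{-1}$ lie in $\A$, and $c=\pm q^n$. The coefficients of $\ch L$ lie in $\Z_{\geq0}[q,q^{-1}]$, and one coefficient of $b_l^*$ is a product of quantum factorials, so $c=q^n$. Shifting the grading of $L$ gives a module $\va_l$ with $\ch\va_l=b_l^*$. Uniqueness follows from the linear independence in Theorem \ref{T:KL}.\qed

\subsection{An Example and a Remark}

\begin{exa}
In type $B_2$, let $\af_0$ be the short simple root, order $I$ by $0<1$, and take $l=[001]$. We may use $\theta(\af_0)=-1$, $\theta(\af_1)=2$ and $x=[001]-2[010]+[100]$. The three simple modules are as follows.
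\[
\begin{array}{c|ccc}
\text{character at }q=1&2[100]&[010]&2[001]\\\hline
p&2&1&0\\
\chi&2&-2&2
\end{array}
\]
The second module reaches its peak after the left factor $[01]$. Cutting there and inducing gives the ungraded character $[010]+2[001]$, on which $\chi$ vanishes. The kernel in Lemma \ref{L:Cut} is the cuspidal module.
\end{exa}

\begin{rmk}
Unlike the constructions in \cite{hmm}, the proof does not write down matrices for the generators. It identifies $\va_l$, up to shift, as the only simple module of the quotient of $H(\bt)$ by the ideal generated by the $e(w)$ with $w<l$. It also shows that $\va_l$ is reached from any simple module with $\chi\neq0$ by finitely many applications of Lemma \ref{L:Cut}. With Theorem \ref{T:Main} in hand, \cite[Theorem 7.2]{klram} yields the classification of all simple modules, as in \cite[\S4.2]{hmm}.
\end{rmk}

\end{document}
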